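\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fh}{\mathfrak h}

\begin{document}
\title{\bf Spin systems equivalent to the Manakov system: an isotropic model, classification and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Manakov system is related to the coupled M-LIII equation and to the $\Gamma$-spin system by first-order, scale-invariant transformations of Hasimoto type. We find all transformations of this kind; they form six families. For $N$ components we prove that the $\Gamma$-spin system on $\C P^N$ is the only such counterpart without finite-time blow-up. Even without scale invariance, no closed manifold other than $\C P^N$ carries a counterpart, so models of $N\ge2$ unit spins always have singularities. We also construct a rotation-invariant model of $N$ spins, equivalent to the $N$-component Manakov system, whose generic solutions avoid its singularities for all time.
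\end{abstract}

\section{Introduction}

The Heisenberg ferromagnet equation (HFE)
\begin{equation}
\bA_t=\bA\wedge\bA_{xx},\qquad \bA^2=1,
\end{equation}
governs the unit tangent of a vortex filament and is equivalent to the nonlinear Schr\"odinger equation \cite{Has,Lak,ZT}. Two kinds of spin counterparts are known for the $N$-component Manakov system
\begin{equation}\label{man}
iq_t+q_{xx}+2|q|^2q=0,\qquad q\in\C^N .
\end{equation}
One is the $\Gamma$-spin system
\begin{equation}\label{gam}
i\Gamma_t+\tfrac12[\Gamma,\Gamma_{xx}]=0
\end{equation}
with values in $\C P^N$. Its equivalence with \eqref{man} and its global solvability are well understood \cite{TU,LP,AA}.

The other uses ordinary unit spins, that is, the tangents of interacting space curves. Following work of Kostov et al.\ \cite{Kos}, Myrzakul and Myrzakulov \cite{MM} related \eqref{man} with $N=2$ to the coupled M-LIII equation
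\begin{equation}
\begin{aligned}
\bA_t+\bA\wedge\bA_{xx}+u_1\bA_x+2v_1{\bf H}\wedge\bA&=0,\\
\bB_t+\bB\wedge\bB_{xx}+u_2\bB_x+2v_2{\bf H}\wedge\bB&=0 .
\end{aligned}
\end{equation}
Its $N$-layer version appears in \cite{MM2}. Unlike the HFE, this model contains a fixed vector ${\bf H}$, and its potentials $u_j,v_j$ have the denominators $1+A_3$ and $1+B_3$. We shall see that almost every spin field belonging to the simplest soliton reaches these singularities.

In this paper we ask which spin counterparts exist and how regular they can be. Throughout, $N\ge2$. The answers are as follows.
\begin{itemize}
\item There is a rotation-invariant $N$-spin counterpart, with no external field, whose generic solutions are smooth for all time (Theorems \ref{t1} and \ref{t2}).
\item The scale-invariant counterparts correspond locally to certain subalgebras of $u(N+1)\oplus u(N)$. For $N=2$ there are exactly six families (Theorem \ref{t3}).
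\item Every scale-invariant counterpart except \eqref{gam} has solutions that blow up, and no counterpart is defined on all of $(S^2)^N$ (Theorem \ref{t4}). Thus ``generic'' above cannot be replaced by ``all''.
\end{itemize}

The local analysis uses the prolongation method of Wahlquist and Estabrook \cite{WE}. The idea of describing differential substitutions by homogeneous spaces is due to Drinfeld and Sokolov \cite{DS}; see also \cite{SS}. Igonin \cite{Ig} made it a classification for scalar equations and gave a sufficient condition for systems. The phase spaces found below are local versions of Eschenburg's biquotients \cite{Es}.

The material is arranged as follows. Sec.~2 presents the isotropic system, and Sec.~3 defines the class of transformations. Sec.~4 proves the equivalence with \eqref{man}, and Sec.~5 treats global solutions. The classification is given in Sec.~6 and the rigidity theorem in Sec.~7. Sec.~8 contains our conclusions.

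\section{The isotropic $N$-layer spin system}

Let $\bA,\bB_1,\dots,\bB_{N-1}$ be the unit tangents of $N$ curves with common arclength $x$, and suppose that $\bB_j\ne-\bA$. We describe $\bB_j$ by its stereographic image in the plane $\bA^\perp$:
\begin{equation}\label{st}
\bxi_j=\frac{\bB_j-(\bA\cdot\bB_j)\bA}{1+\bA\cdot\bB_j},\qquad
\bB_j=\frac{(1-\bxi_j^2)\bA+2\bxi_j}{1+\bxi_j^2}.
\end{equation}
Write $\nabla_x\bxi=\bxi_x+(\bxi\cdot\bA_x)\bA$ for the derivative projected onto $\bA^\perp$, and define $\nabla_t$ in the same way. The isotropic system reads
\begin{align}
\bA_t&=\bA\wedge(\bA_{xx}+2r\bA_x)-2\alpha\bA_x,\label{i1}\\
\nabla_t\bxi_j&=\bA\wedge(\nabla_x^2\bxi_j+2r\nabla_x\bxi_j+\vartheta\bxi_j)
-4\alpha\nabla_x\bxi_j-(\alpha_x+2r\alpha)\bxi_j .\label{i2}
\end{align}
With $S=\sum_j\bxi_j^2$, its coupling potentials are
\begin{gather}
r=-\frac{S_x}{2(1+S)},\qquad
\alpha=-\frac{\sum_j(\bA\wedge\bxi_j)\cdot\bxi_{jx}}{1+2S},\label{ra}\\
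E=\frac{\frac14\bA_x^2+\sum_j(\nabla_x\bxi_j)^2-(3+4S)\alpha^2}{1+S}-r^2,\label{E}\\
\vartheta=\tfrac12\bA_x^2-r_x-r^2-2\alpha^2-2E .
\end{gather}
The system is local and is invariant under simultaneous rotations of all spins. Its coefficients are rational and are singular only where some $\bB_j=-\bA$. When all $\bB_j=\bA$, it reduces to the HFE.

\section{Lakshmanan equivalent counterparts of the Manakov system}

\subsection{Lax representation}

We index $\C^{N+1}$ by $0,\dots,N$ and put $\Sigma=\diag(1,-I_N)$ and
\begin{equation}
Q(q)=\begin{pmatrix}0&-q^\dagger\\ q&0\end{pmatrix},\qquad
V(q,p)=Q(ip)+\diag(-i|q|^2,\,iqq^\dagger).
\end{equation}
Equation \eqref{man} is the compatibility condition of the pair
\begin{equation}\label{lax}
g_x=(i\lambda\Sigma+Q(q))g,\qquad g_t=(2i\lambda^2\Sigma+2\lambda Q(q)+V(q,q_x))g .
\end{equation}
From now on $g$ denotes a unitary solution at $\lambda=0$. Let $g'$ consist of its last $N$ rows, and let $\psi=g^\dagger e_0$. The first row of \eqref{lax} gives $\psi_x=-g'^\dagger q$, and then
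\begin{equation}\label{psi}
|\psi|=1,\quad \psi^\dagger\psi_x=0,\quad |\psi_x|=|q|,\quad
\psi_t=i(\psi_{xx}+2|q|^2\psi).
\end{equation}
We write $\hat k=\diag(1,k)$ for $k\in U(N)$, and $\hat a=\diag(0,a)$ for an element $a$ of the Lie algebra or a Hermitian matrix.

\subsection{Hasimoto transformations}

Let $u(x,t)$ obey a second-order evolution system on a connected manifold $M$ of dimension $2N$. We study transformations to \eqref{man} of the local form
\begin{equation}\label{loc}
q=k\,R(u,u_x),\qquad k_x=k\,\mathcal A(u,u_x),\qquad k_t=k\,\mathcal B(u,u_x,u_{xx}),
\end{equation}
where $k\in U(N)$ and $R$ is invertible in $u_x$. The matrix $k$ generalizes Hasimoto's phase factor. Regarding $(k,u)$ as a point $f$ of a bundle, and expressing $u_x,u_{xx}$ through $q,q_x$, we obtain the following invariant definition.

A \emph{Hasimoto transformation} on $M$ is a principal $U(N)$-bundle $\pi:F\to M$ with vector fields $X(q)$ and $T(q,p)$ on $F$, smooth in $q,p\in\C^N$, such that:
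\begin{itemize}
\item[(H1)] $k_*X(q)=X(kq)$ and $k_*T(q,p)=T(kq,kp)$;
\item[(H2)] at each $f$, the map $q\mapsto\pi_*X(q)$ is a diffeomorphism of $\C^N$ onto $T_{\pi(f)}M$;
\item[(H3)] the equations $f_x=X(q)$, $f_t=T(q,q_x)$ are compatible by virtue of \eqref{man}, that is,
\begin{equation}\label{zc}
D_tX-D_xT+[X,T]=0 .
\end{equation}
\end{itemize}
The sign of the bracket is chosen so that linear vector fields have the matrix commutator. The transformation is \emph{scale-invariant} if $X(cq)=cX(q)$ and $T(cq,c^2p)=c^2T(q,p)$ for $c>0$. An isomorphism is a bundle isomorphism preserving $X$ and $T$.

By (H2), $q$ and $q_x$ are functions of $f,u_x,u_{xx}$, where $u=\pi(f)$. By (H1), $u_t=\pi_*T$ is then a closed second-order system on $M$. We call it the \emph{counterpart}. Substituting \eqref{loc} in \eqref{lax} and making the gauge transformation $\hat k^{-1}$ gives it a Lax pair with local coefficients.

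\begin{lemma}\label{l1}
On a rectangle, possibly unbounded, every solution $u$ of the counterpart comes from a solution $(q,f)$ of \eqref{man} and (H3). This solution is unique up to a constant $k\in U(N)$.
\end{lemma}
\begin{proof}
Define $q$ on $u^*F$ by $\pi_*X(q)=u_x$. The invariant fields $\tilde X=\partial_x+X(q)$ and $\tilde T=\partial_t+T(q,\tilde Xq)$ form a principal connection on $u^*F$. By \eqref{zc},
\[
[\tilde X,\tilde T]=X'(q)\big(\tilde Tq-i\tilde X^2q-2i|q|^2q\big).
\]
The left side is vertical, so both sides vanish by (H2). Hence the connection is flat, and $q$ satisfies \eqref{man} along its flat sections.
\end{proof}

\subsection{The two known counterparts}

Take $F=U(N+1)/U(1)$, with $X=Q(q)g$, $T=V(q,p)g$ and $U(N)$ acting by $\hat kg$. Then $M=\C P^N$, and \eqref{psi} gives \eqref{gam} for $\Gamma=2\bar\psi\psi^T-I$.

For the coupled M-LIII equation put
\[
\omega=\Big(\frac{A_1+iA_2}{1+A_3},\frac{B_1+iB_2}{1+B_3}\Big)^T,\qquad \Delta=1+|\omega|^2 .
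\]
The transformation (5.1)--(5.2) of \cite{MM} becomes
\begin{equation}\label{mm}
q=e^{2i\nu}\big(\bar\omega_x-\bar\omega\,\omega^T\bar\omega_x/\Delta\big),\qquad
\nu_x=\operatorname{Im}(\omega^\dagger\omega_x)/\Delta .
\end{equation}
These formulas say that $\phi=\Delta^{-1/2}(e^{-i\nu},\bar\omega e^{i\nu})$ solves $\phi_x=Q(q)\phi$. Thus $\phi$ is a column of $g$, whereas $\psi$ comes from a row. Here $F$ consists of the pairs $(k,\phi)\in U(2)\times S^5$ with $\phi_0\neq0$, modulo
\begin{equation}\label{mmF}
(k,\phi)\sim(e^{2i\theta}k,e^{i\theta}\phi).
\end{equation}
The group acts by $k'(k,\phi)=(k'k,\hat k'\phi)$, and $k$ is constant along solutions. By the coupled M-LIII equation we mean the scale-invariant counterpart determined by \eqref{mm}.

\section{Equivalence of the isotropic system and the Manakov system}

The construction divides the sphere of vectors $\psi$ by a circle with unequal weights. Write $\psi=(\chi,\zeta)\in\C^2\times\C^{N-1}$. Where $\chi\ne0$, put
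\[
\psi=\rho\,(e,z),\qquad \rho=|\chi|,\qquad \tilde e=(-\bar e_2,\bar e_1)^T .
\]
With the Pauli matrices $\boldsymbol\sigma$, define
\begin{equation}\label{map}
\bA=e^\dagger\boldsymbol\sigma e,\qquad {\bf m}=\tilde e^\dagger\boldsymbol\sigma e,\qquad
\langle s\rangle=\operatorname{Re}(s\bar{\bf m}),\qquad \bxi_j=\langle z_j\rangle .
\end{equation}
The map $s\mapsto\langle s\rangle$ is an isometry of $\C$ onto $\bA^\perp$, and $\bA\wedge\langle s\rangle=\langle is\rangle$.

\begin{theorem}\label{t1}
The system \eqref{i1}--\eqref{i2} is the counterpart of a scale-invariant Hasimoto transformation on $M=\{\bB_j\ne-\bA\ \text{for all }j\}\subset(S^2)^N$. Its solutions are exactly the fields \eqref{map} built from solutions of \eqref{man} with $\chi\neq0$. Moreover, $|q|^2=E$.
\end{theorem}
\begin{proof}
Let $w=\diag(1,1,2,\dots,2)$. Under $\psi\mapsto e^{i\theta w}\psi$, both $z$ and ${\bf m}$ acquire the factor $e^{2i\theta}$. This action is free on $\{\chi\ne0\}$, and \eqref{map} and \eqref{st} identify the quotient with $M$.

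Take $F=\{g\in U(N+1):\chi\ne0\}$ modulo $g\sim ge^{-i\theta w}$. The fields $Q(q)g$ and $V(q,p)g$ descend to $F$ and satisfy (H1) and (H3). The map $q\mapsto\psi_x$ is an isomorphism onto $\psi^\perp$. This space is complementary in $T_\psi S^{2N+1}$ to the orbit direction $iw\psi$, because $\psi^\dagger w\psi>0$. So (H2) holds.

It remains to compute the counterpart. Write
\[
e_x=i\alpha e+\kappa\tilde e,\qquad e_t=i\beta e+\mu\tilde e,\qquad r=\rho_x/\rho,\qquad D=\partial_x-2i\alpha .
\]
Then $\tilde e_x=-i\alpha\tilde e-\bar\kappa e$ and ${\bf m}_x=2i\alpha{\bf m}-2\kappa\bA$, and similarly for $t$. Hence
\begin{equation}\label{dict}
\bA_x=2\langle\kappa\rangle,\quad \bA_t=2\langle\mu\rangle,\quad
\nabla_x\langle s\rangle=\langle Ds\rangle,\quad \nabla_t\langle s\rangle=\langle s_t-2i\beta s\rangle .
\end{equation}
We have $|z|^2=S$ and $\rho^{-2}=1+S$. The constraint $\psi^\dagger\psi_x=0$ reads
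\[
z^\dagger Dz=-(1+S)r-i(1+2S)\alpha ,
\]
which is \eqref{ra}. Inserting it in
\[
|q|^2=\rho^2\big(r^2+\alpha^2+|\kappa|^2+|Dz+(r+2i\alpha)z|^2\big)
\]
gives $|q|^2=E$. With $c=r+i\alpha$ we have
\[
\chi_{xx}=\rho\big[(c_x+c^2-|\kappa|^2)e+(\kappa_x+2r\kappa)\tilde e\big].
\]
The first two components of the evolution equation in \eqref{psi} therefore give
\begin{gather*}
\mu=i(D\kappa+2r\kappa)-2\alpha\kappa,\qquad \rho_t/\rho=-\alpha_x-2r\alpha,\\
\beta=r_x+r^2-\alpha^2-|\kappa|^2+2E .
\end{gather*}
By \eqref{dict}, the formula for $\mu$ is \eqref{i1}. The remaining components give
\[
z_t=i\big(z_{xx}+2rz_x+(r_x+r^2+2E)z\big)+(\alpha_x+2r\alpha)z .
\]
Substituting $z_x=Dz+2i\alpha z$ and $z_{xx}=D^2z+4i\alpha Dz+(2i\alpha_x-4\alpha^2)z$, we find
\[
z_t-2i\beta z=i(D^2z+2rDz+\vartheta z)-4\alpha Dz-(\alpha_x+2r\alpha)z .
\]
This is \eqref{i2}. Lemma \ref{l1} shows that all solutions arise in this way.
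\end{proof}

\section{Relation between global solutions of the two systems}

Let $H^\infty=\bigcap_sH^s(\R)$. We use the standard fact that \eqref{man} is globally well-posed in $H^\infty$. As in the scalar case \cite{Caz}, it follows from the local theory and the conservation of mass and energy.

For a given $q$, the vector $\psi$ is determined up to $\psi\mapsto h\psi$ with a constant $h\in U(N+1)$.

\begin{theorem}\label{t2}
\emph{(a)} Let $q$ be any smooth solution of \eqref{man} on $\R^2$. For all $h$ outside a set of Hausdorff codimension at least two, $h\psi$ defines a smooth solution of \eqref{i1}--\eqref{i2} on all of $\R^2$.

\emph{(b)} The initial data $(q(\cdot,0),g(0,0))\in H^\infty\times U(N+1)$ that give a smooth spin field on all of $\R^2$ form a dense $G_\delta$ set.
\end{theorem}
\begin{proof}
The map $(x,t,h)\mapsto h\psi(x,t)\in S^{2N+1}$ is a submersion, and $\{\chi=0\}$ has codimension four in the sphere. Its preimage is thus a manifold of dimension $\dim U(N+1)-2$. The exceptional set is the projection of this manifold to $U(N+1)$, which proves (a).

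The condition that $\chi\ne0$ on $[-n,n]^2$ is open, by continuous dependence on the data. The intersection of these open sets is dense by (a). This proves (b).
\end{proof}

For comparison, take $N=2$ and the soliton $q=(e^{it}\operatorname{sech}x,0)$. Then
\[
g=\begin{pmatrix}\tanh x&e^{-it}\operatorname{sech}x&0\\ -e^{it}\operatorname{sech}x&\tanh x&0\\0&0&1\end{pmatrix},\qquad
\psi=(\tanh x,\ e^{it}\operatorname{sech}x,\ 0)^T .
\]
The isotropic spin field is globally smooth whenever the upper left $2\times2$ minor of $h$ is nonzero.

The M-LIII fields come from $\phi=gc$ with a constant unit vector $c$, so
\[
\phi_0=c_0\tanh x+c_1e^{-it}\operatorname{sech}x .
\]
If $c_0\ne0$, this vanishes at some real $(x,t)$. There $\Delta=|\phi_0|^{-2}$ is infinite, so $A_3$ or $B_3$ reaches $-1$ and the potentials of \cite{MM} are undefined.

\section{Classification of the counterparts}

\subsection{The prolongation algebra}

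\begin{lemma}\label{l2}
Every Hasimoto transformation determines a Lie algebra action $\xi\mapsto\xi_F$ of $su(N+1)$ on $F$ with $Q(q)_F=X'(0)q$. The fields $Q(q)_F$ and $V(q,p)_F$ form a scale-invariant Hasimoto transformation. It equals the given one if that is scale-invariant.
\end{lemma}
\begin{proof}
The terms of \eqref{zc} containing $q_{xx}$ give $T=X'(q)(ip)+T_0(q)$. Separating the remaining terms by their degree in $p$, we get
\begin{equation}\label{three}
X''(p,ip)=0,\qquad T_0'p=[X,X'(ip)],\qquad 2|q|^2X'(iq)+[X,T_0]=0 .
\end{equation}
Put $\partial_j=\partial/\partial q_j$. The first equation says that $\partial_j\partial_kX=\bar\partial_j\bar\partial_kX=0$. Hence
\[
X=X_0+P+\bar P+\sum q_j\bar q_kY_{jk},\qquad P=\sum q_jP_j ,
\]
with complex vector fields as coefficients.

The second equation says that $\partial_jT_0=i[X,\partial_jX]$ and $\bar\partial_kT_0=-i[X,\bar\partial_kX]$. Equality of mixed derivatives gives $[X,Y_{jk}]=0$ and $[P_j,P_k]=0$. Therefore
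\[
T_0=T_0(0)+i[X_0,P-\bar P]-i[P,\bar P].
\]
The terms of bidegree $(2,1)$ in the third equation now give $[P,[P,\bar P]]=2|q|^2P$. Since the $P_j$ commute, polarization yields
\begin{equation}\label{jp}
[P_j,[P_k,\bar P_l]]=\delta_{jl}P_k+\delta_{kl}P_j .
\end{equation}
These are the Jordan pair relations associated with \eqref{man} in \cite{Sv}.

The relations \eqref{jp} and $[P_j,P_k]=0$, their conjugates and the Jacobi identity determine all brackets among $P_j$, $\bar P_j$ and $[P_j,\bar P_k]$. The same relations hold for the matrix units $P_j=E_{j0}$, $\bar P_j=-E_{0j}$, and these three families of matrices form a basis of $sl(N+1,\C)$. We thus obtain a homomorphism from $sl(N+1,\C)$ to complex vector fields. It is real on $su(N+1)$, which is generated by the matrices $Q(q)$.

Properties (H1) and (H2) pass to $X'(0)$, and (H3) for the new fields follows from \eqref{lax}. In the scale-invariant case $X_0$, $Y_{jk}$ and $T_0(0)$ vanish, so $T=Q(ip)_F-i[P,\bar P]=V(q,p)_F$.
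\end{proof}

By (H1), $k_*\xi_F=(\hat k\xi\hat k^{-1})_F$. So this action combines with that of $u(N)$ into an action of
\begin{equation}
\mathfrak l=\{(b,a)\in u(N+1)\oplus u(N):\ \tr b=\tr a\},\qquad (b,a)_F=(b-\hat a)_F+a_F .
\end{equation}
Let $[b]$ be the lower right $N\times N$ block of $b$, and put
\begin{equation}
\Lambda(b,a)=[b]-a .
\end{equation}
The kernel of $\Lambda$ in $\mathfrak l$ is spanned by the elements $(Q(q),0)$ and $(\hat a,a)$. By (H2), it maps isomorphically onto every tangent space of $F$. Hence the action is transitive, and each stabilizer $\fh_f$ satisfies
\begin{equation}\label{reg}
\dim\fh_f=N^2,\qquad \Lambda:\fh_f\to u(N)\ \text{ is bijective}.
\end{equation}
Since $F$ is connected, all stabilizers are conjugate. We call their conjugacy class the \emph{type} of the transformation.

\subsection{The six families}

From now on we drop the factor $i$ and write elements of $\mathfrak l$ as Hermitian matrices.

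\begin{theorem}\label{t3}
\emph{(a)} The map $f\mapsto\fh_f$ gives a bijection between isomorphism classes of germs of scale-invariant Hasimoto transformations, with a marked point $f$, and subalgebras of $\mathfrak l$ satisfying \eqref{reg}.

\emph{(b)} For $N=2$ the types are exactly the following. In types I--V, $\fh=su(2)\oplus\R(b,a)$ with $(b,a)\neq0$ and $\tr b=\tr a$. The table gives the representations of $su(2)$ and the central element.
\begin{center}\upshape
\begin{tabular}{c|c|c|c|c}
Type&on $\C^3$&on $\C^2$&$b$&$a$\\\hline
I&trivial&$2$&$\diag(w_0,w_1,w_2)$&scalar\\
II&$1\oplus2$&trivial&$\diag(w_0,w_1,w_1)$&diagonal\\
III&$3$&trivial&scalar&diagonal\\
IV&$1\oplus2$&$2$&$\diag(w_0,w_1,w_1)$&scalar\\
V&$3$&$2$&scalar&scalar\\\hline
VI&\multicolumn{4}{c}{all diagonal pairs in $\mathfrak l$}
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
(a) A transitive Lie algebra action is determined near a point by its stabilizer. The resulting local isomorphism extends along the fibres by $U(N)$-equivariance, and it preserves $X$ and $T$ by Lemma \ref{l2}.

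Conversely, let $\fh$ satisfy \eqref{reg}, and take the local homogeneous space of $(\mathfrak l,\fh)$. Near its base point $u(N)$ acts freely. Choose a slice $M$, and extend $Q(q)_F$ and $V(q,p)_F$ to $U(N)\times M$ by (H1). Then (H2) follows from \eqref{reg} after shrinking $M$, and (H3) follows from \eqref{lax}.

(b) The algebra $\mathfrak l\cong su(3)\oplus su(2)\oplus\R$ is compact and has rank four. A four-dimensional subalgebra is therefore either a Cartan subalgebra or $su(2)\oplus\R$. Listing the representations of $su(2)$, and diagonalizing an element of the centralizer, gives the table. We must check that each entry has a conjugate satisfying \eqref{reg}. Note that $\tr\Lambda(b,a)=-b_{00}$.

I. Here $\Lambda(su(2))$ consists of all traceless matrices. Permute the weights so that $w_0\ne0$.

II. Let the line fixed by $su(2)$ be spanned by a unit vector $(\phi_0,\phi')$ with $\phi_0\ne0$. Then $\Lambda(su(2))$ is the orthogonal complement of $\eta=I+\phi'\phi'^\dagger/|\phi_0|^2$. On the central element,
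\[
\tr(\eta\Lambda)=-w_0+\phi'^\dagger(w_0-a)\phi'/|\phi_0|^2 .
\]
This vanishes identically only if $(b,a)=0$.

III. Let $e_1,e_2$ be the spin-one weight vectors of weights $1,0$. Then $\Lambda(su(2))$ consists of the matrices with zero $(2,2)$ entry. On the centre, $\Lambda$ is diagonal, and it is nonzero by the trace condition. Permute the entries of $a$ so that its $(2,2)$ entry is nonzero.

IV. The elements of $\fh$ are $(\diag(0,s)+\tau b,\ s+\tau a)$ with $s$ traceless. Compress the first matrix to the span of $e_0,e_2$ or of $e_0,e_1$. In both cases $\Lambda=0$ forces $s=\tau(w_0/2-w_1)\sigma_3$. It also forces $\tau w_0=0$ in the first case and $\tau(w_0-4w_1)=0$ in the second. For one of the two choices this implies $\tau=0$.

V. Let $e_1,e_2$ have weights $1,-1$. Then $\Lambda$ maps $su(2)$ by $\sigma_{1,2}\mapsto-\sigma_{1,2}$, $\sigma_3\mapsto\sigma_3$. It maps the central element $(2I,3I)$ to $-I$.

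VI. Conjugate $b$ by the $3\times3$ Fourier matrix. Then $[b]$ is diagonal only if $b$ is scalar, and in that case $\Lambda=0$ and the trace condition give $(b,a)=0$.
\end{proof}

The $\Gamma$-spin system has type I with weights $(1,1,1)$, and the isotropic system has type I with weights $(1,1,2)$. By \eqref{mmF}, the coupled M-LIII equation has type II with $b=\diag(2,3,3)$ and $a=4I$. The three transformations are therefore pairwise non-isomorphic, even locally.

In particular, the M-transformation $\omega\mapsto[1:\omega]$ of \cite{MM} does not preserve the associated Manakov solution. When $\omega^\dagger\omega_x=0$, it gives $|q|^2=|\omega_x|^2/\Delta$, whereas \eqref{mm} gives $|\omega_x|^2$.

\section{Rigidity of the $\Gamma$-spin system}

Call a solution of a counterpart \emph{regular} if $q$ is continuous in $t$ with values in $H^\infty$, and $u(\cdot,t)$ has relatively compact image in $M$ for each $t$. By Lemma \ref{l1} and uniqueness for \eqref{man}, regular solutions are determined by their initial data. For the $\Gamma$-spin system they are global, since \eqref{lax} is linear \cite{TU}.

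\begin{theorem}\label{t4}
\emph{(a)} Suppose that a scale-invariant Hasimoto transformation is not isomorphic to that of the $\Gamma$-spin system. Then its counterpart has a regular solution on some strip $\R\times[-\tau,0)$ such that $u(0,t)$ leaves every compact subset of $M$ as $t\uparrow0$.

\emph{(b)} A closed manifold carrying a Hasimoto transformation, scale-invariant or not, is diffeomorphic to $\C P^N$.
\end{theorem}

We use three classical results.
\begin{itemize}
\item[(P)] If a finite-dimensional Lie algebra acts on a manifold and is generated by elements with complete fields, then the action integrates to the simply connected group \cite{Pa}.
\item[(T)] A compact connected subgroup of $U(n)$, $n\ge2$, that is transitive on $\C P^{n-1}$ has derived algebra $su(n)$ or $sp(n/2)$ in its defining representation. This follows, after adjoining scalars, from the list of groups transitive on spheres \cite{MS}.
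\item[(C)] A Hermitian $N\times N$ matrix $a$ equals $[gbg^{-1}]$ for some unitary $g$ if and only if the eigenvalues interlace: $b_0\ge a_1\ge b_1\ge\dots\ge a_N\ge b_N$ \cite{HJ}.
\end{itemize}

\subsection{Incomplete fields produce blow-up}

\begin{lemma}\label{l3}
If some field $X(v)$ of a scale-invariant transformation is incomplete, then a solution as in Theorem \ref{t4}(a) exists.
\end{lemma}
\begin{proof}
We first find a domain in $G=SU(N+1)$ with a boundary point that does not lift to $F$. We then drive a solution into that point.

Near the identity use coordinates $g=\exp(y_1Q(v))\exp(y')$, where $y'$ lies in a complement of $Q(v)$ and $|y_1|,|y'|<2\varepsilon$. Replacing $v$ by $-v$ if necessary, choose $f_0\in F$ whose forward $X(v)$-trajectory has life span $s_0<\varepsilon$. Choose $\delta<\varepsilon$ so that the time-one flow of $y'_F$ from $f_0$ exists for $|y'|\le\delta$. Let $s(y')$ be the life span of the $X(v)$-trajectory from its endpoint.

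The function $s$ is positive and lower semicontinuous. Fix $C>s_0/\delta^2$. Then $s(y')+C|y'|^2$ attains its minimum $c\le s_0$ on $|y'|\le\delta$ at an interior point $y'_*$. Put
\[
\ell=y_1+C|y'|^2,\qquad \Omega=\{y_1>0,\ \ell<c\},\qquad g_*=(s(y'_*),y'_*)\in\partial\Omega .
\]
Composing the two flows defines a smooth map $\Phi:\Omega\to F$.

The fields $(\xi g,\xi_F)$ span an involutive distribution on $G\times F$, whose leaves are locally graphs over $G$. The graph of $\Phi$ lies in the leaf through $(I,f_0)$. Hence $\Phi_*(\xi g)=\xi_F$.

We claim that $\Phi(g_n)$ has no convergent subsequence if $g_n\in\Omega$ and $g_n\to g_*$. Suppose that one converges to $f_1$. Near $(g_*,f_1)$ the leaves are graphs over a fixed coordinate ball $W$ around $g_*$. One of these graphs agrees with $\Phi$ at some $g_n$, and hence on the convex set $W\cap\Omega$. So $\Phi$ extends smoothly to $g_*$. This contradicts the definition of $s(y'_*)$ and proves the claim.

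The real-linear functional $j(v')=d\ell(Q(v')g_*)$ is nonzero, because $j(v)=1$. We can thus choose $v'$ with $j(v')<0<j(iv')$. Take a smooth function $\varphi$ that equals $x^2/2$ near $0$, is positive elsewhere, and is constant for large $|x|$. Choose it so small that
\[
g_0(x)=\exp(\varphi(x)Q(v'))\,g_*\in\Omega\qquad\text{for }x\ne0 .
\]
Solve \eqref{man} with $q(x,0)=\varphi'(x)v'$, and let $g$ solve \eqref{lax} at $\lambda=0$ with $g(x,0)=g_0(x)$.

At the origin $q=0$ and $q_x=v'$, so $g_t=Q(iv')g_*$. Hence $\partial_t\ell(g)>0$ near the origin. Outside any neighbourhood of $x=0$, the curve $g_0$ stays in a compact subset of $\Omega$, and $g_t$ is bounded for $|t|\le1$. It follows that, for small $\tau$ and each $t\in[-\tau,0)$, the curve $g(\cdot,t)$ lies in a compact subset of $\Omega$.

Thus $u=\pi\Phi(g)$ is a regular solution on $\R\times[-\tau,0)$. Since $g(0,t)\to g_*$ and $\pi$ is proper, the claim shows that $u(0,t)$ leaves every compact set.
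\end{proof}

\subsection{Complete fields determine the $\Gamma$-spin system}

The next lemma uses a moment map argument in the spirit of \cite{KS}.

\begin{lemma}\label{l4}
If a compact connected subgroup of $U(n)$ is not transitive on $\C P^{n-1}$, then some Hermitian matrix with spectrum $(1,-1,0,\dots,0)$ is orthogonal to its Lie algebra.
\end{lemma}
\begin{proof}
For a unit vector $y$, let $J[y]$ be the orthogonal projection of $yy^\dagger$ onto the Lie algebra. If $J[y]=J[y']$ for distinct lines, a multiple of $yy^\dagger-y'y'^\dagger$ is the required matrix.

Otherwise the equivariant map $J$ is injective. Every orbit contains a point $[y]$ with $J[y]$ in the Lie algebra of a fixed maximal torus. By injectivity the torus fixes $[y]$, so $y$ is a weight vector and $J[y]$ is its weight. Hence there are finitely many orbits. They are compact and $\C P^{n-1}$ is connected, so there is only one.
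\end{proof}

\begin{lemma}\label{l5}
A scale-invariant transformation whose fields $X(v)$ are all complete is isomorphic to that of the $\Gamma$-spin system.
\end{lemma}
\begin{proof}
By (P) and (H1), the compact group
\[
L=SU(N+1)\rtimes U(N)\cong\{(h,k)\in U(N+1)\times U(N):\det h=\det k\}
\]
acts transitively on $F$. Thus $F=L/H$, and \emph{every} conjugate of $\fh$ satisfies \eqref{reg}. By (C),
\begin{equation}\label{ni}
\text{no nonzero $(b,a)\in\fh$ has interlacing spectra.}
\end{equation}

\emph{Step 1.} Let $\mathfrak b\subset u(N+1)$ and $\mathfrak a\subset u(N)$ be the two projections of $\fh$. Suppose that neither is transitive on its projective space. Lemma \ref{l4} then gives $\eta\ne0$ orthogonal to $\mathfrak a$, and $g\in SU(N+1)$ with $g^{-1}\hat\eta g$ orthogonal to $\mathfrak b$. So $\tr\eta([gbg^{-1}]-a)=0$ on $\fh$, which contradicts \eqref{reg}.

By (T), $\fh$ therefore has an ideal $\mathfrak s\cong su(n)$ or $sp(n/2)$ acting by its defining representation either on $\C^{N+1}$, with $n=N+1$, or on $\C^N$, with $n=N$. Let $\epsilon\in\mathfrak s$ be a long coroot, so that its spectrum in that representation is $(1,0,\dots,0,-1)$.

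If $n=N+1$, then $\mathfrak s$ has no nontrivial representation of dimension $N$. Thus $a=0$ on $\mathfrak s$, and $\epsilon$ violates \eqref{ni}. Hence $n=N$.

\emph{Step 2.} Suppose that $\mathfrak s$ acts nontrivially on $\C^{N+1}$. This representation is the defining one or its dual plus a trivial summand, the three-dimensional one of $su(2)$, or the five-dimensional one of $sp(2)$. The corresponding spectra of $\epsilon$ are
\[
(1,0,\dots,0,-1),\qquad(2,0,-2),\qquad(1,1,0,-1,-1).
\]
Each violates \eqref{ni}. Hence $b=0$ on $\mathfrak s$.

\emph{Step 3.} Suppose that $\mathfrak s=sp(m)$ with $N=2m\ge4$, and let $\mathfrak c$ be the complementary ideal of $\fh$. By Schur's lemma, $a$ is scalar on $\mathfrak c$.

If $\mathfrak c$ is not abelian, it contains a copy of $su(2)$. It then contains a nonzero element $(b,0)$ with spectrum $(0,\pm\beta_1,\dots,\pm\beta_m)$. Adding an element $(0,a)\in\mathfrak s$ with spectrum $(\pm\beta_1,\dots,\pm\beta_m)$ violates \eqref{ni}.

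So $\mathfrak c$ is abelian, and the trace condition shows that it embeds in $u(N+1)$. Then
\[
\dim\fh\le m(2m+1)+2m+1<4m^2=N^2 ,
\]
which is impossible. Hence $\mathfrak s=\{0\}\oplus su(N)$.

\emph{Step 4.} The normal subgroup $\{I\}\times SU(N)$ lies in $H$ and so acts trivially. Therefore $F=U(N+1)/H'$ with $\dim H'=1$, and $U(N)$ acts by left multiplication by $\hat k$. This action is free, so no element of $H'$ other than $I$ has the eigenvalue $1$.

Write the identity component of $H'$ as $e^{i\theta w}$, where $w$ has coprime integer eigenvalues. Freeness forces them to be $\pm1$. If both signs occur, then $b_{00}=0$ for some conjugate $b$ of $w$, and $(b,[b])$ violates \eqref{reg}. So $H'$ contains all scalars.

Every element of $H'$ has a scalar multiple with eigenvalue $1$, and hence is itself scalar. Thus $F=U(N+1)/U(1)$, with the fields of Sec.~3.3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
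Part (a) follows from Lemmas \ref{l3} and \ref{l5}. For (b), Lemma \ref{l2} gives a scale-invariant transformation on the same bundle. Its fields are complete because $F$ is compact, so Lemma \ref{l5} applies.
\end{proof}

A nonempty open subset of $(S^2)^N$ that is compact is the whole of $(S^2)^N$, whose second Betti number is $N\ge2$. So no open subset is diffeomorphic to $\C P^N$. It follows that no $N$-spin counterpart is defined for all spin directions. It also follows that every scale-invariant $N$-spin counterpart, whatever its domain, has solutions that leave this domain in finite time.

\section{Conclusions}

The equivalence of \cite{MM} belongs to one of six families of scale-invariant Hasimoto transformations of the Manakov system. For every $N\ge2$, the $\Gamma$-spin system is the only scale-invariant counterpart free of blow-up. Singularities are therefore unavoidable when the fields are the tangents of $N$ space curves. The system \eqref{i1}--\eqref{i2} restores rotation invariance and confines the singular solutions to a meagre set of data.

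These statements concern first-order transformations of the form \eqref{loc}. Without scale invariance we have determined the possible closed phase spaces, but not all the equations on them. That problem, and transformations of higher order, are not treated here.

\end{document}
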